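# The Semidefinite Packing Number of a Classical–Quantum Channel Can Be Achieved by a Zero-Error Feedback Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-error capacity of every classical–quantum channel with noiseless quantum feedback is determined. It equals the logarithm of the semidefinite packing number if two output states are orthogonal, and zero otherwise. This extends Shannon's 1956 theorem and solves, for these channels, the problem posed by Duan, Severini and Winter. The proof constructs an almost-fixed-length code, which needs a long retransmission only with exponentially small probability, and then replaces that retransmission by five noiseless bits. The same code determines the capacity of every irreducibly covariant channel. It also gives a single-letter formula for an arbitrary quantum channel used alongside a suitable channel of vanishing capacity. As a consequence, the activated zero-error feedback capacity is not additive.

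## I. Introduction

Zero-error capacities are rarely known. The classical exception is the discrete memoryless channel with feedback, whose zero-error capacity, when positive, is the logarithm of a fractional packing number [1]. Duan, Severini and Winter [2] posed the corresponding problem for quantum channels. They characterized when the capacity vanishes, bounded it above by a minimized entanglement-assisted capacity, and evaluated it for Weyl diagonal channels. To our knowledge, no published result determines it for classical–quantum (cq) channels in general, even with pure outputs.

For cq channels a natural candidate is the logarithm of the semidefinite packing number. This is the zero-error capacity under no-signalling assistance [3], and the rate at which the sphere-packing bound diverges [4]. Classically, one reaches this rate with a zero-error list code [5] and uses feedback to resolve the list. That route fails in the quantum case: Dalai, Girardi and Lami [6] showed that zero-error list codes can fall short of this rate, however large the fixed list size.

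We borrow the notion of almost-fixed length from Lalitha and Javidi [7]. In their almost-fixed-length hypothesis tests, a first phase of fixed length may be inconclusive, and a long second phase runs with exponentially small probability. They show that once this probability is small enough, such tests do no better than fixed-length tests. We prove a constructive zero-error counterpart. If the first phase of a code with $M$ messages fails with probability at most $1/(2M)$, uniformly over the noise, then the rare long phase can be replaced by five bits that are always sent. It therefore suffices to design an almost-fixed-length code, and we give one that reaches the semidefinite packing number.

Several tools come from earlier work. The first phase uses position-based coding [8] and the strong asymptotic freeness of random unitaries [11]. The last step decomposes a Gram matrix, as in [9] and [2], by the average over random cuts familiar from decoupling arguments [10]. The converse compares the channel with a constant one, as in [14], through a form of channel fidelity [15].

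*Notation:* Logarithms are binary, $\|\cdot\|$ is the vector or operator norm, and $\mathbf 1[X\le t]$ is a spectral projector. For an operator $X$ with domain $A$, we write $|X\rangle\!\rangle=\sum_a X|a\rangle\otimes|a\rangle_R$, where $R$ is a copy of $A$. All registers are finite-dimensional.

## II. Problem Formulation

Consider a quantum channel from $A$ to $B$, and let $K$ be the linear span of its Kraus operators. Alice holds a message $m\in\{1,\dots,M\}$. Bob may send her any quantum system at any time. Entanglement is therefore free, and a noiseless forward qubit costs two forward bits by teleportation.

**Fixed-Length Zero-Error Codes:** An $(n,b,M)$ code uses the channel $n$ times and sends $b$ noiseless forward bits, in any order. At the end Bob must output $m$ with certainty. This condition depends only on $K$. Following [2], the activated capacity is
$$\overline C(K)=\sup\frac{\log M-b}{n},$$
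where the supremum is over all such codes. The capacity $C(K)$ is the same supremum with $b=0$.

**Fact 1** ([2, Sec. I]). $C(K)=0$ if the products $E^\dagger F$ with $E,F\in K$ span all operators on $A$. Otherwise $C(K)=\overline C(K)$.

**Definition 1.** A cq channel measures its input in a basis $\{|x\rangle\}$ and outputs a state whose support projector is $P_x$. Thus $K=\operatorname{span}\{|\beta\rangle\langle x|:P_x\beta=\beta\}$. Its semidefinite packing number $\mathsf A(K)$ is given by
$$\frac1{\mathsf A(K)}=\min_p\Big\|\sum_xp_xP_x\Big\|=\max_\tau\min_x\operatorname{Tr}P_x\tau. \tag{1}$$
Here $p$ is a probability vector and $\tau$ is a state. The second equality is the minimax theorem.

**Example 1.** Let the outputs be three real qubit states at mutual angles of $120^\circ$. Bob can measure each output so as to exclude one input, and Shannon's theorem then gives $\overline C(K)\ge\log\frac32$. On the other hand, $\sum_xP_x=\frac32I$, so $\log\mathsf A(K)=1$.

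**$\gamma$-Almost-Fixed-Length Zero-Error Codes:** A *first phase* is a protocol with $n$ channel uses and some noiseless forward qubits, in which all local operations are isometries. It ends with a projective measurement $D_1,\dots,D_M$ by Bob. Let $\mathcal V_m$ be the span of the joint vectors just before this measurement, over all sequences of Kraus operators, when the message is $m$. The *failure probability* is
$$\max_m\ \max_{v\in\mathcal V_m,\ \|v\|=1}\|(I-D_m)v\|^2 .$$
Bob can report his decision, and Alice can reject a wrong one with one bit and resend $m$ noiselessly. This yields a zero-error code of variable length. In analogy with [7], we call it $\gamma$-almost-fixed-length if the failure probability is at most $2^{-\gamma n}$. Its worst-case cost is still at least $\log M$ noiseless bits, so as it stands it gives no bound on $\overline C(K)$.

## III. Main Results

**Theorem 1.** For every cq channel,
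$$\overline C(K)=\log\mathsf A(K).$$
This rate is achieved with $O(\log n)$ noiseless bits.

Fact 1 then gives the quantum form of Shannon's theorem.

**Corollary 1.** For every cq channel, $C(K)=\log\mathsf A(K)$ if $P_xP_{x'}=0$ for some $x,x'$, and $C(K)=0$ otherwise.

In Example 1, the activated capacity is therefore a full bit per channel use.

We now turn to general channels.

**Definition 2.** Let $\mu,\rho$ be states on $A$ with $\rho>0$. Let $(e_i)$ be an orthonormal basis of $K$ for the norm $\|E\|_\rho^2=\operatorname{Tr}E\rho E^\dagger$, and define
$$\lambda(\mu,\rho)=\Big\|\sum_ie_i\,\mu^2e_i^\dagger\Big\|.$$
This number is positive and does not depend on the basis. Put
$$R_-(K)=\sup_\rho\log\frac1{\lambda(\rho,\rho)},\qquad R_+(K)=\sup_{\mu,\rho}\log\frac1{\lambda(\mu,\rho)}.$$
The *herald* $\mathsf H_{M,\eta}$ is the cq channel $m\mapsto\sqrt{1-\eta}\,|0\rangle+\sqrt\eta\,|m\rangle$, for $1\le m\le M$.

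By Theorem 1, $\overline C(\mathsf H_{M,\eta})\le\log\frac1{1-\eta}$ for every $M$, and this tends to zero with $\eta$.

**Theorem 2.** For every quantum channel,
$$R_-(K)\le\overline C(K)\le R_+(K). \tag{2}$$
Moreover, for every $\eta\in(0,1)$,
$$R_+(K)\le\sup_M\overline C(K\otimes\mathsf H_{M,\eta})\le R_+(K)+\log\frac1{1-\eta}. \tag{3}$$

**Corollary 2.** Suppose that $V_gKU_g^\dagger=K$ for a family of pairs of unitaries, and that only scalars commute with all $U_g$. Let $(e_i)$ be a Hilbert–Schmidt orthonormal basis of $K$. Then
$$\overline C(K)=\log\frac{\dim A}{\big\|\sum_ie_ie_i^\dagger\big\|}.$$

**Corollary 3.** For every integer $d\ge1$ there is a channel with $\overline C(K)\le\frac12\log(2d+2)$ and $R_+(K)\ge\log\frac d2$. Hence, for $d\ge9$, small $\eta$ and suitable $M$,
$$\overline C(K\otimes\mathsf H_{M,\eta})>\overline C(K)+\overline C(\mathsf H_{M,\eta}).$$

Corollaries 2 and 3 are proved in Appendix F.

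### A. Achievability: A Two Phase Code

Let $P_1,\dots,P_M$ be projectors on a register held by Bob. We say that they can be *resolved with $b$ bits* if some protocol with $b$ forward bits makes Bob output $m$ with certainty whenever Alice holds $m$ and the register is supported in $P_m$.

**Lemma 1.** Let $\Delta$ be the block matrix with entries $P_mP_j$ for $m\ne j$ and zero diagonal. If $\|\Delta\|\le\frac12$, the projectors can be resolved with one bit.

**Lemma 2.** If $\sum_mP_m\le LI$ with $L\ge1$, the projectors can be resolved with at most $\log L+7$ bits.

Lemma 2 takes the place of list decoding. It applies even when no measurement produces a short list. The next result removes the long second phase of an almost-fixed-length code.

**Proposition 1.** A first phase with failure probability at most $1/(2M)$ can be completed to a fixed-length zero-error code with five further bits. In particular, this applies to a $\gamma$-almost-fixed-length code whenever $\gamma n\ge\log M+1$.

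These three results are proved in Appendices A–C.

We describe the code for one use of $K$, and later apply it to $K^{\otimes n}$. Fix states with $\mu\le2\rho$ and an integer $2\le M\le1/\lambda(\mu,\rho)$. There are two versions. In the *plain* version, $\mu=\rho$, $\eta=0$ and $\theta=1$. In the *heralded* version, $0<\eta<1$ and $\theta=\eta$.

**Phase I:**

1. In the heralded version, Alice sends $m$ through $\mathsf H_{M,\eta}$ into Bob's register $H$. In the plain version, Bob sets $H$ to $|0\rangle$.
2. Bob prepares $M$ pairs $A_jR_j$ in the state $|\sqrt\mu\rangle\!\rangle$, except that, controlled on $H=j\ge1$, pair $j$ is prepared in $|\sqrt\rho\rangle\!\rangle$. He sends $A_1,\dots,A_M$ to Alice.
3. Alice feeds $A_m$ into the channel.
4. They run the protocol of Lemma 2 for the projectors (5) below. They do so coherently, keeping all ancillas and sending a qubit in place of each bit.

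For $E\in K$, the joint vector after step 3 is
$$v_m(E)=(J_mE)_{HBR_m}\otimes\bigotimes_{j\ne m}|\sqrt\mu\rangle\!\rangle_{A_jR_j},$$
where
$$J_mE=\sqrt{1-\eta}\,|0\rangle|E\sqrt\mu\rangle\!\rangle+\sqrt\eta\,|m\rangle|E\sqrt\rho\rangle\!\rangle. \tag{4}$$
Let $\Pi_m$ be the projector onto the range of $J_m$. Let $\Lambda_j$ be the operator $\sum_i|e_i\sqrt\mu\rangle\!\rangle\langle\!\langle e_i\sqrt\mu|$ on $BR_j$. Extend both by the identity on Bob's other registers. Put $S=\sum_j\Lambda_j$ and $k=\lceil\log M\rceil+3$, and define
$$Q=|0\rangle\langle0|\otimes\mathbf 1[S\le8(k+1)]+(I-|0\rangle\langle0|)\otimes I,\qquad P_m=\mathbf 1\big[Q\Pi_mQ\ge\tfrac12\big]. \tag{5}$$

**Phase II:** Alice and Bob run the protocol of Proposition 1.

**Proposition 2.** The projectors (5) satisfy $\sum_mP_m\le LI$ with $L=4(8k+9)/\theta$, and Phase I has failure probability at most $1/(4M^2)$. Consequently the two phase code has zero error and uses at most $2\log L+19$ noiseless bits.

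The proof is in Appendix D. We now deduce the lower bounds. Write $\lambda=\lambda(\mu,\rho)$, and assume $\lambda<1$, since otherwise there is nothing to prove. Taking product bases shows that $\lambda(\mu^{\otimes n},\rho^{\otimes n})=\lambda^n$ for $K^{\otimes n}$.

For $\mu=\rho$, apply the plain code to $K^{\otimes n}$ with $M=\lfloor\lambda^{-n}\rfloor$. It uses $O(\log n)$ bits, so $\overline C(K)\ge R_-(K)$.

For a cq channel, take $\rho=\sum_xp_x|x\rangle\langle x|$ with all $p_x>0$. As $\beta$ runs over an orthonormal basis of the range of each $P_x$, the operators $p_x^{-1/2}|\beta\rangle\langle x|$ form an orthonormal basis of $K$. Hence $\lambda(\rho,\rho)=\|\sum_xp_xP_x\|$, which proves achievability in Theorem 1. Inputs to which the optimal $p$ gives weight zero are simply discarded.

For arbitrary $\mu$ and $\rho$, put $\rho_n=\frac12(\mu^{\otimes n}+\rho^{\otimes n})$, so that $\mu^{\otimes n}\le2\rho_n$. Every linear functional $f$ on $K$ satisfies
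$$\sum_i|f(e_i)|^2=\max_{E\ne0}\frac{|f(E)|^2}{\|E\|_\rho^2}.$$
Apply this to $K^{\otimes n}$ and $f(E)=\langle\beta|E\mu^{\otimes n}|a\rangle$, and sum over a basis $\{|a\rangle\}$. Since $\rho_n\ge\frac12\rho^{\otimes n}$, we obtain $\lambda(\mu^{\otimes n},\rho_n)\le2\lambda^n$. The heralded code therefore carries $M=\lfloor\lambda^{-n}/2\rfloor$ messages with $O(\log n)$ bits. It fits into $n+1$ uses of $K\otimes\mathsf H_{M,\eta}$. Letting $n\to\infty$ proves the lower bound in (3).

### B. Converse: Comparison with a Constant Channel

A *certificate of value $c>0$* consists of a state $\tau$ on $B$ and finitely many operators $E_i\in K$ and $F_i:A\to B$ such that
$$\sum_iE_i^\dagger E_i\le I,\qquad\sum_i|F_i\rangle\!\rangle\langle\!\langle F_i|\le\tau\otimes I,\qquad\sum_iF_i^\dagger E_i=cI. \tag{6}$$

**Lemma 3.** If $K$ has a certificate of value $c$, then $\overline C(K)\le-2\log c$.

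*Proof.* Take an $(n,b,M)$ zero-error code. Dilate its local operations and noiseless bits to isometries, and let $(D_m)$ be Bob's final projective measurement. Let $u_m$ be the final vector when each channel use is replaced by $\sum_iE_i\otimes|i\rangle$, with a fresh register for $i$. Define $f_m$ in the same way from $\sum_iF_i\otimes|i\rangle$.

Cancelling operations from last to first gives $\langle f_m|u_m\rangle=c^n$. The zero-error condition is linear in the operator inserted at each channel use, and $E_i\in K$. Hence $D_mu_m=u_m$, and
$$c^n\le\|D_mu_m\|\,\|D_mf_m\|. \tag{7}$$

The second condition in (6) says that $X\mapsto\sum_iF_iXF_i^\dagger$ is dominated, in the completely positive order, by the constant channel $X\mapsto\tau\operatorname{Tr}X$. Likewise, a noiseless bit is dominated by twice the channel that outputs a uniform bit. So $\|D_mf_m\|^2$ is at most $2^b$ times the probability of decision $m$ when all forward links are replaced by these constant channels. In that experiment the law of Bob's decision does not depend on the message. Therefore
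$$\sum_m\|D_mf_m\|^2\le2^b. \tag{8}$$
The first condition in (6) gives $\|u_m\|\le1$. Squaring (7) and summing over $m$ yields $Mc^{2n}\le2^b$. ∎

**Lemma 4.** $K$ has a certificate of every value $c$ with $0<c^2<2^{-R_+(K)}$.

The proof is in Appendix E. Lemmas 3 and 4 give the upper bound in (2).

For cq channels there is an explicit certificate. We use the following observation. If $\operatorname{Tr}e_i^\dagger\tau e_j=t_i\delta_{ij}$ with all $t_i>0$, then the vectors $t_i^{-1/2}|\sqrt\tau e_i\rangle\!\rangle$ are orthonormal, so
$$\sum_it_i^{-1}|\tau e_i\rangle\!\rangle\langle\!\langle\tau e_i|\le\tau\otimes I. \tag{9}$$
Let $\tau$ be optimal in (1), and take spectral decompositions $P_x\tau P_x=\sum_it_{xi}|\beta_{xi}\rangle\langle\beta_{xi}|$ with $t_{xi}>0$. Then $t_x=\sum_it_{xi}\ge1/\mathsf A(K)$. Set
$$E_{xi}=\sqrt{\frac{t_{xi}}{t_x}}\,|\beta_{xi}\rangle\langle x|,\qquad F_{xi}=\frac{\tau|\beta_{xi}\rangle\langle x|}{\sqrt{\mathsf A(K)\,t_x\,t_{xi}}}.$$
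These operators satisfy (6) with $c=\mathsf A(K)^{-1/2}$, the second condition following from (9). This completes the proof of Theorem 1.

Finally, certificates can be tensored, and their values multiply. The herald is a cq channel with $\mathsf A\le1/(1-\eta)$, as the choice $\tau=|0\rangle\langle0|$ in (1) shows. This gives the upper bound in (3) and completes the proof of Theorem 2.

## IV. Conclusion and Future Work

With quantum feedback, a sufficiently rare retransmission can be exchanged for a constant number of bits. Exact zero-error coding thus reduces to almost-fixed-length coding, and this determines the capacity of all cq channels and all irreducibly covariant channels.

For a general channel without a herald, we have not determined the capacity. It lies between the bounds in (2), and Corollary 3 shows that no additive formula can describe it. Our code also uses a large amount of entanglement, and we do not know whether classical feedback alone suffices in Theorem 1.

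## Appendix

### A. Proof of Lemma 1

Let $\mathcal D=\bigoplus_m\operatorname{ran}P_m$, and define $T$ on $\mathcal D$ by $T(x_1,\dots,x_M)=\sum_mx_m$. Then $T^\dagger T=I+\Delta\ge\frac12I$, so $T$ is injective.

For $s\in\{\pm1\}^M$, let $Z_s$ multiply the $m$-th summand by $s_m$, and put
$$G_s=I+\Delta-Z_s\Delta Z_s.$$
Since $\|\Delta\|\le\frac12$, we have $G_s\ge0$. Since $\Delta$ has zero diagonal, the average of $G_s$ over $s$ is $T^\dagger T$. The operators $2^{-M/2}G_s^{1/2}T^{-1}$ therefore form an instrument on the range of $T$.

Bob applies this instrument and feeds back the outcome $s$. Alice replies with the bit $s_m$. Let $x$ and $y$ lie in summands $m\ne j$ of $\mathcal D$. The inner product of the vectors obtained from $Tx$ and $Ty$ is proportional to
$$\langle x|G_s|y\rangle=(1-s_ms_j)\langle x|\Delta|y\rangle,$$
which vanishes when $s_m=s_j$. The messages consistent with Alice's bit thus have orthogonal supports, and Bob identifies $m$. ∎

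### B. Proof of Lemma 2

**Fact 2** ([11, Thm. 1.4], with [12, Prop. 7.3] for matrix coefficients). Let $U_1,\dots,U_M$ be independent Haar unitaries of size $N$, and let $Z$ be a deterministic projector of rank $N/q$. Let $z_1,\dots,z_M$ be free projections of trace $1/q$ with respect to a faithful trace. For every noncommutative polynomial $f$ with fixed matrix coefficients, almost surely
$$\big\|f(U_1ZU_1^\dagger,\dots,U_MZU_M^\dagger)\big\|\longrightarrow\|f(z_1,\dots,z_M)\|$$
as $N\to\infty$ through multiples of $q$.

Let $q$ be a power of two with $25L\le q<50L$, and put $p=1/q$. We first bound the block matrix $\Delta$ of Lemma 1 for the projectors $P_m\otimes z_m$.

We use the standard free product representation [13]. Its Hilbert space has an orthonormal basis of finite words over $\{1,\dots,M\}$ with no two equal adjacent letters, including the empty word. Let $r_m$ project onto the words that do not begin with $m$. Let $\ell_m$ prepend $m$ to those words and annihilate the others. Then
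$$z_m=w_mw_m^\dagger,\qquad w_m=\sqrt p\,r_m+\sqrt{1-p}\,\ell_m,\qquad w_m^\dagger w_m=r_m.$$
On $\bigoplus_m\operatorname{ran}(P_m\otimes r_m)$, define $T_0x=\sum_mx_m$ and $T_1x=\sum_m(I\otimes\ell_m)x_m$. The ranges of the $\ell_m$ are orthogonal, so $T_1$ is an isometry. Also $T_0T_0^\dagger=\sum_mP_m\otimes r_m\le LI$. Thus $T=\sqrt p\,T_0+\sqrt{1-p}\,T_1$ satisfies
$$\|T^\dagger T-I\|\le pL+2\sqrt{pL}\le0.44.$$
The map $\bigoplus_m(I\otimes w_m)$ is unitary from this space onto $\bigoplus_m\operatorname{ran}(P_m\otimes z_m)$, and it carries $T^\dagger T-I$ to $\Delta$. Hence $\|\Delta\|\le0.44$.

Now split the identity on $\mathbb C^N$ into projectors $Z_1,\dots,Z_q$ of equal rank, and put $Z_{m,a}=U_mZ_aU_m^\dagger$. By Fact 2, we can fix $N$ and the unitaries so that, for each of the $q$ values of $a$, the family $(P_m\otimes Z_{m,a})_m$ satisfies the hypothesis of Lemma 1.

Alice and Bob share a maximally entangled state of dimension $N$. Alice measures her half with the transposed projectors $(Z_{m,a}^{\mathsf T})_a$ and sends the outcome $a$. Bob's registers are then supported in $P_m\otimes Z_{m,a}$, and Lemma 1 applies. The total cost is $\log q+1\le\log L+7$ bits. ∎

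### C. Proof of Proposition 1

Put $\varepsilon=1/(2M)$ and let $v\in\mathcal V_m$. Bob records his decision coherently in a new register with basis $|0\rangle,\dots,|M\rangle$, and sends all his other registers to Alice. The joint vector is $\sum_{j=1}^M|j\rangle\otimes D_jv$, and Alice holds the second factor.

Since $\|D_mv\|^2\ge(1-\varepsilon)\|v\|^2$ on $\mathcal V_m$, the rule
$$W(D_mv)=\sqrt{1-\varepsilon}\;v$$
defines a contraction on $D_m\mathcal V_m$. Extend it by zero on the orthogonal complement, so that $WD_j=0$ for $j\ne m$. Alice applies the isometry
$$x\mapsto Wx\otimes|11\rangle+\sqrt{I-W^\dagger W}\,x\otimes|00\rangle$$
and sends one of the two flag qubits to Bob.

Controlled on this flag being $0$, Bob swaps his register with a spare register in the state $|0\rangle$. In either case he sends the spare to Alice. The joint vector is now
$$\sqrt{1-\varepsilon}\,|m\rangle|11\rangle\otimes(v\otimes|0\rangle)+|0\rangle|00\rangle\otimes\zeta(v),$$
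where Alice holds the last factor and $\zeta$ is linear. Every step was an isometry, so $\|\zeta(v)\|^2=\varepsilon\|v\|^2$. Hence there is a unitary, depending only on $m$, that maps $\zeta(v)$ to $\sqrt\varepsilon\,v\otimes|0\rangle$ for all $v\in\mathcal V_m$. Alice applies it controlled on her flag being $0$, and then sends that flag too.

Whatever $v$ was, Bob now holds the pure state
$$\varphi_m=\sqrt{1-\varepsilon}\,|m\rangle|11\rangle+\sqrt\varepsilon\,|0\rangle|00\rangle.$$
For $m\ne j$ we have $\langle\varphi_m|\varphi_j\rangle=\varepsilon$. The projectors onto these states therefore have $\|\Delta\|=(M-1)\varepsilon<\frac12$, and Lemma 1 resolves them with one bit. Two qubits and one bit cost five bits. ∎

### D. Proof of Proposition 2

*The sum of the projectors.* Give $K$ the norm $\|\cdot\|_\rho$. In both versions of the code, $J_m^\dagger J_m\ge\theta I$, so $\Pi_m\le J_mJ_m^\dagger/\theta$. Applying $(X+Y)(X+Y)^\dagger\le2XX^\dagger+2YY^\dagger$ to (4) gives
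$$\Pi_m\le\frac2\theta\big(|0\rangle\langle0|\otimes\Lambda_m+|m\rangle\langle m|\otimes I\big).$$
Summing over $m$ yields $\sum_mQ\Pi_mQ\le\frac2\theta(8k+9)I$. Since $P_m\le2Q\Pi_mQ$, we obtain $\sum_mP_m\le LI$.

*The rare event.* Fix $m$. The condition $\mu\le2\rho$ implies that $E\mapsto|E\sqrt\mu\rangle\!\rangle$ has squared norm at most $2$. Hence $\Lambda_j\le2I$. For $j\ne m$, let $\pi_j$ project $A_jR_j$ onto $|\sqrt\mu\rangle\!\rangle$. This state has marginal $\mu^{\mathsf T}$ on $R_j$, and
$$\operatorname{Tr}_R\big[(I\otimes\mu^{\mathsf T})|X\rangle\!\rangle\langle\!\langle X|\big]=X\mu X^\dagger.$$
It follows that $\pi_j\Lambda_j\pi_j=\big(\sum_ie_i\mu^2e_i^\dagger\big)\otimes\pi_j\le I/M$. By positivity of $\Lambda_j$,
$$\Lambda_j\le2\pi_j\Lambda_j\pi_j+2(I-\pi_j)\Lambda_j(I-\pi_j)\le\frac2MI+4(I-\pi_j).$$
Adding these inequalities to $\Lambda_m\le2I$ gives
$$S\le4(I+\mathsf N),\qquad\mathsf N=\sum_{j\ne m}(I-\pi_j).$$

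Let $\mathcal H_i$ be the spectral subspace on which $\mathsf N\le i$. Each $\Lambda_j$ commutes with every $\pi_{j'}$ with $j'\ne j$, so $S$ maps $\mathcal H_{i-1}$ into $\mathcal H_i$. The compression of $S$ to $\mathcal H_i$ has norm at most $4(i+1)$. For $x\in\mathcal H_0$, we conclude that $\|S^kx\|\le(4(k+1))^k\|x\|$, and hence
$$\big\|\mathbf 1[S>8(k+1)]\,x\big\|\le2^{-k}\|x\|.$$
For every $E\in K$, the $H=0$ component of $v=v_m(E)$ lies in $\mathcal H_0$. Therefore $\|(I-Q)v\|\le2^{-k}\|v\|$.

*The failure probability.* Since $\Pi_mv=v$,
$$(I-Q\Pi_mQ)v=(I-Q)v+Q\Pi_m(I-Q)v.$$
The definition of $P_m$ then gives
$$\|(I-P_m)v\|\le2\|(I-Q\Pi_mQ)v\|\le4\cdot2^{-k}\|v\|.$$
Step 4 is an isometry that takes $P_mv$ into the subspace where Bob decides $m$. The failure probability is thus at most $16\cdot4^{-k}\le1/(4M^2)$, and Proposition 1 applies. Step 4 costs at most $2(\log L+7)$ bits, and Phase II costs five. ∎

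### E. Proof of Lemma 4

Consider all pairs
$$(Y,G)=\Big(\operatorname{Re}\sum_iF_i^\dagger E_i,\ \sum_iE_i^\dagger E_i\Big),$$
where $E_i\in K$ and $(F_i)$ satisfies the second condition in (6) for some state $\tau$. Here $\operatorname{Re}$ denotes the Hermitian part. This set contains $(0,0)$. It is convex, because families can be concatenated with square-root weights. We claim that it contains a pair with $Y>cI$ and $G<I$.

Suppose not. Separating it from the open convex set $\{Y>cI,\ G<I\}$ gives $\mu,\sigma\ge0$, not both zero, such that every pair satisfies
$$\operatorname{Tr}\mu Y-\operatorname{Tr}\sigma G\le c\operatorname{Tr}\mu-\operatorname{Tr}\sigma. \tag{10}$$
The pair $(0,0)$ shows that $\mu\ne0$, so we may assume $\operatorname{Tr}\mu=1$. For $\delta>0$, put $t=\operatorname{Tr}\sigma+\delta\dim A$, $\rho=(\sigma+\delta I)/t$ and $\lambda=\lambda(\mu,\rho)$.

Take $(e_i)$ as in Definition 2, and let $\beta$ be a unit top eigenvector of $\sum_ie_i\mu^2e_i^\dagger$. The vectors $g_i=\mu e_i^\dagger\beta$ satisfy $\sum_i\|g_i\|^2=\lambda$. For an orthonormal basis $\{|a\rangle\}$ of $A$, choose
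$$\tau=|\beta\rangle\langle\beta|,\qquad F_a=|\beta\rangle\langle a|,\qquad E_a=\lambda^{-1/2}\sum_i\langle a|g_i\rangle\,e_i.$$
This family has $\operatorname{Tr}\mu Y=\sqrt\lambda$ and $\operatorname{Tr}\rho G=1$, so $\operatorname{Tr}\sigma G\le t$. Now (10) gives
$$2^{-R_+(K)/2}\le\sqrt\lambda\le c+\delta\dim A,$$
which is false for small $\delta$. This proves the claim.

For a family with $Y>cI$ and $G<I$, the operator $X=\sum_iF_i^\dagger E_i$ is invertible and $\|X^{-1}\|\le1/c$. Replace $F_i$ by $cF_i(X^{-1})^\dagger$. Right multiplication by a contraction preserves the second condition in (6), and the third condition now holds. ∎

### F. Proofs of Corollaries 2 and 3

*Corollary 2.* Put $d=\dim A$ and $\nu=\|\sum_ie_ie_i^\dagger\|$. Since $\lambda(I/d,I/d)=\nu/d$, the lower bound follows from (2).

The operator $\sum_ie_ie_i^\dagger$ does not depend on the orthonormal basis, and $(V_ge_iU_g^\dagger)$ is another such basis. The operator therefore commutes with every $V_g$. So does the normalized projector $\tau$ onto its top eigenspace. Choose the basis so that $\operatorname{Tr}e_i^\dagger\tau e_j=t_i\delta_{ij}$. Then $\sum_it_i=\nu$. The two operators
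$$\sum_ie_i^\dagger\tau e_i\qquad\text{and}\qquad\sum_it_ie_i^\dagger e_i=\sum_{i,j}\operatorname{Tr}(e_j^\dagger\tau e_i)\,e_i^\dagger e_j$$
are also basis-independent, so they commute with every $U_g$. Both have trace $\nu$, so both equal $(\nu/d)I$.

Indices with $t_i=0$ have $\tau e_i=0$ and may be dropped. By (9), the operators $E_i=\sqrt{dt_i/\nu}\,e_i$ and $F_i=\tau e_i/\sqrt{t_i}$ form a certificate of value $\sqrt{\nu/d}$. Lemma 3 gives the upper bound. ∎

*Corollary 3.* Let $A$ have the orthonormal basis $|1\rangle,\dots,|d\rangle,|\star\rangle$. Let $B$ have an orthonormal basis consisting of $|0\rangle$ and $|i'\rangle,|i''\rangle$ for $1\le i\le d$. Let $K$ be spanned by
$$X_i=|0\rangle\langle i|+|i'\rangle\langle\star|,\qquad X_\star=|0\rangle\langle\star|,\qquad Y_i=|i''\rangle\langle i|.$$
This is the Kraus space of a channel, because
$$\frac1{2d}\sum_iX_i^\dagger X_i+\frac12X_\star^\dagger X_\star+\Big(1-\frac1{2d}\Big)\sum_iY_i^\dagger Y_i=I.$$

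Take $\mu=\frac1d\sum_i|i\rangle\langle i|$ and $\rho=\frac12(\mu+|\star\rangle\langle\star|)$. The spanning operators are orthogonal for $\|\cdot\|_\rho$, with $\|X_i\|_\rho^2=\frac{d+1}{2d}$ and $\|Y_i\|_\rho^2=\frac1{2d}$. Hence
$$\lambda(\mu,\rho)=\Big\|\frac2{d+1}|0\rangle\langle0|+\frac2d\sum_i|i''\rangle\langle i''|\Big\|=\frac2d,$$
so $R_+(K)\ge\log\frac d2$.

For the upper bound, follow the proof of Lemma 3 with $E_a=X_a$ and $F_a=|0\rangle\langle a|$, where $a\in\{1,\dots,d,\star\}$. The second and third conditions in (6) hold with $\tau=|0\rangle\langle0|$ and $c=1$. These are the only conditions used for (7) and (8). In addition,
$$\sum_a|X_a\rangle\!\rangle\langle\!\langle X_a|\le2\Big(|0\rangle\langle0|+\sum_i|i'\rangle\langle i'|\Big)\otimes I.$$
The right side is $2d+2$ times the Choi operator of a constant channel. The argument for (8) therefore gives $\sum_m\|D_mu_m\|^2\le2^b(2d+2)^n$. Summing (7) over $m$ and applying the Cauchy–Schwarz inequality yields $M\le2^b(2d+2)^{n/2}$, so $\overline C(K)\le\frac12\log(2d+2)$.

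For $d\ge9$ we have $d/2>\sqrt{2d+2}$, and non-additivity follows from (3). ∎
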